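\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Best approximation of radial functions]{Best approximation of radial functions by entire functions of exponential type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 41A30, 41A52. Secondary 30D15, 41A05, 41A44, 41A63.}
\keywords{best approximation, entire functions, exponential type, Bohr--Favard inequality}

\begin{abstract}
We find the best approximation in $L^1(\R^d,\mu)$, by entire functions of exponential type, to every function $g(|x|^2)$ such that $(-1)^kg^{(k)}\ge0$ for all large $k$. The dimension is arbitrary, and $\mu$ is any radial measure, without mass at the origin, for which the problem is not degenerate. The class contains $e^{-\lambda|x|}$, $e^{-\lambda|x|^2}$ and, up to sign, $\log|x|$ and $|x|^\alpha$. We show that it is the largest class of functions of polynomial growth to which the solution applies. For power weights we compute the error. This yields the sharp Bohr--Favard inequality for every power of the Laplacian, and the asymptotic size of its constant as $d\to\infty$.
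\end{abstract}

\maketitle

\section{Introduction}

Fix $\sigma>0$. An entire function $F:\C^d\to\C$ has spherical exponential type at most $\sigma$ if for each $\epsilon>0$
\[
|F(z)|\le C_\epsilon e^{(\sigma+\epsilon)\|z\|},\qquad \|z\|=\max\{|z\cdot\theta|:\theta\in\R^d,\ |\theta|=1\}.
\]
For $d=1$ this is the usual exponential type. We admit as competitors the possibly larger space $\A$ of entire functions $F$ such that $w\mapsto F(w\theta)$ has type at most $\sigma$ for each real unit vector $\theta$. Let $\mu$ be a Borel measure on $\R^d$ that is invariant under orthogonal maps, finite on bounded sets, and has no mass at the origin. Given a radial function $f$ on $\R^d\setminus\{0\}$, the problem is to determine
\begin{equation}\label{prob}
E(f)=\inf_{F\in\A}\int_{\R^d}|f-F|\dd\mu
\end{equation}
and the functions that attain it.

For Lebesgue measure on the line the subject goes back to Beurling, Krein and Sz.-Nagy; see \cite{V}. Carneiro and Vaaler \cite[Theorem 1.2]{CV} solved \eqref{prob} in that setting for superpositions of the functions $e^{-\lambda|x|}$. Carneiro, Littmann and Vaaler \cite{CLV} enlarged the class to superpositions of Gaussians. Littmann and Spanier \cite{LS} treated the Gaussian and the Poisson kernel on the line when the weight is the reciprocal of a positive entire function of exponential type; see also Vinogradov and Gladkaya \cite{VG}. In $\R^d$ the \emph{one-sided} problem with power weights was solved by Holt and Vaaler \cite{HV} for balls, and by Carneiro and Littmann \cite{CL1,CL2} for exponentials, Gaussians and their superpositions. Their method relies on writing nonnegative functions as squares, which is not available in \eqref{prob}. On the sphere, Solyanik \cite{So} recently found the best polynomial approximation in $L^1$ to the Green kernel.

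Here we solve the two-sided problem \eqref{prob} in all dimensions and for general radial measures, and we determine the class of functions for which the solution is valid.

Let $\G$ be the class of functions $f(x)=g(|x|^2)$, where $g$ is smooth on $(0,\infty)$ and there is an integer $m\ge0$ with
\[
(-1)^kg^{(k)}(t)\ge0\qquad\text{for all $t>0$ and all $k\ge m$}.
\]
By Bernstein's theorem there is a unique measure $\rho$ on $(0,\infty)$ such that
\begin{equation}\label{rho}
(-1)^mg^{(m)}(t)=\text{constant}+\int_0^\infty\lambda^me^{-\lambda t}\dd\rho(\lambda),
\end{equation}
and $\rho$ does not depend on $m$. Since $e^{-\lambda\sqrt t}$ is completely monotone, the functions of \cite{CV} lie in $\G$ with $m=1$. The function $\Gamma(-\alpha/2)|x|^\alpha$ lies in $\G$ for every real $\alpha\ne0,2,4,\dots$, with $\dd\rho=\lambda^{-1-\alpha/2}\dd\lambda$. So does $-\log|x|$, with $\dd\rho=(2\lambda)^{-1}\dd\lambda$.

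Let $\mu_0$ be the even measure on $\R$ for which
\begin{equation}\label{polar}
\int_{\R^d}U\dd\mu=\int_{S^{d-1}}\int_\R U(r\theta)\dd\mu_0(r)\dd\theta,
\end{equation}
where $\dd\theta$ has total mass one. Let $\B$ be the space of even entire functions of one variable that have type at most $\sigma$ and are $\mu_0$-integrable. If $\B=\{0\}$, then \eqref{polar} shows that at most one $F$ gives a finite integral in \eqref{prob}. If $\B$ is dense among the even functions of $L^1(\mu_0)$, then $E(f)$ is $0$ or $\infty$ for every radial $f$. In all other cases we call $\mu$ \emph{nondegenerate}. Lebesgue measure and the power weights are nondegenerate (Lemma \ref{PP}). Our first result supplies the interpolation nodes.

\begin{theorem}\label{thm1}
Let $\mu$ be nondegenerate. There exist an entire function
\[
\varphi(z)=\prod_{n=1}^\infty\Big(1-\frac{z^2}{\tau_n^2}\Big),\qquad 0<\tau_1\le\tau_2\le\cdots,
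\]
of exponential type $\sigma$, and an even Borel function $s:\R\to[-1,1]$, such that
\begin{itemize}
\item[(i)] $0<\int_\R|\varphi(x)|(1+x^2)^{-1}\dd\mu_0(x)<\infty$;
\item[(ii)] $s(x)=\sgn\varphi(x)$ whenever $\varphi(x)\ne0$;
\item[(iii)] $\int_\R Fs\dd\mu_0=0$ for every $F\in\B$.
\end{itemize}
If $\mu_0$ has no atoms, the zeros of $\varphi$ are simple. If $\mu$ has support $\R^d$, these properties determine $\varphi$.
\end{theorem}

Let $G$ be the probability density of $\sum_n\xi_n/\tau_n^2$, where the $\xi_n$ are independent exponential random variables of mean one. Equivalently,
\begin{equation}\label{laplace}
\int_0^\infty e^{z^2u}G(u)\dd u=\frac1{\varphi(z)}\qquad\text{if }\Re(z^2)<\tau_1^2.
\end{equation}
For $\lambda>0$ and a measure $\rho$ on $(0,\infty)$ we put
\begin{gather*}
h_\lambda(t)=\int_0^\lambda e^{-(\lambda-u)t}G(u)\dd u,\qquad
E_\lambda=\int_\R|\varphi(x)|\,h_\lambda(x^2)\dd\mu_0(x),\\
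R_\rho(x)=\varphi(|x|)\int_0^\infty h_\lambda(|x|^2)\dd\rho(\lambda).
\end{gather*}
The main theorem says that the same nodes serve for the whole of $\G$.

\begin{theorem}\label{thm2}
Let $\mu$ be nondegenerate, let $f\in\G$, and let $\rho$ be given by \eqref{rho}.
\begin{itemize}
\item[(i)] The function $K_f=f-R_\rho$ extends from $\R^d\setminus\{0\}$ to an entire function of spherical exponential type at most $\sigma$.
\item[(ii)] We have $K_f=f$ on the spheres $|x|=\tau_n$. If $g$ is not a polynomial, then $\sgn\{f(x)-K_f(x)\}=\sgn\varphi(|x|)$ for all $x\neq0$.
\item[(iii)] $E(f)$ is finite if and only if $f$ is $\mu$-integrable near the origin. In that case every $F\in\A$ satisfies
\begin{equation}\label{main}
\int_{\R^d}|f-F|\dd\mu\ \ge\ \int_{\R^d}|f-K_f|\dd\mu=\int_0^\infty E_\lambda\dd\rho(\lambda).
\end{equation}
\item[(iv)] If $f\in L^1(\mu)$, then $E(f)=\int_{\R^d}f(x)s(|x|)\dd\mu(x)$.
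\item[(v)] If $E(f)<\infty$ and $\mu$ has support $\R^d$, then equality holds in \eqref{main} only for $F=K_f$.
\end{itemize}
\end{theorem}

For Lebesgue measure on $\R$ we have $\varphi(z)=\cos\sigma z$, and we recover the extremal functions of \cite{CV}. Lemma \ref{dual} below applies to every $\rho$ with $\int E_\lambda\dd\rho<\infty$, so it also contains the two-sided theorem of \cite{CLV} in its distributional form.

By \eqref{main} the error is additive on $\G$, as it must be for any functions whose errors share a sign pattern. This property characterizes the class.

\begin{theorem}\label{thm3}
Let $f(x)=g(|x|^2)$, where $g$ is real and continuous on $(0,\infty)$ and has at most polynomial growth at infinity. Then $f\in\G$ if and only if
\begin{equation}\label{add}
E\big(f+e^{-|x|^2}\big)=E(f)+E\big(e^{-|x|^2}\big)
\end{equation}
for every $\sigma>0$ and every nondegenerate $\mu$ for which $f$ is locally integrable.
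\end{theorem}

More can be said about the power weights
\begin{equation}\label{power}
\dd\mu(x)=|x|^{2\nu+2-d}\dd x,\qquad\nu>-1.
\end{equation}
Lebesgue measure is the case $\nu=\frac d2-1$. Let $\omega_d=2\pi^{d/2}/\Gamma(d/2)$ and $M(q)=\int_0^\infty u^qG(u)\dd u$. These moments are finite for all real $q$, and \eqref{laplace} gives
\begin{equation}\label{mellin}
M(-q)=\frac2{\Gamma(q)}\int_0^\infty\frac{y^{2q-1}}{\varphi(iy)}\dd y\qquad(q>0).
\end{equation}

\begin{theorem}\label{thm4}
Let $\mu$ be given by \eqref{power}, and put $\kappa=\Gamma(\nu+1)/M(\nu)$.
\begin{itemize}
\item[(i)] For all $n$ we have $\tau_n^{2\nu+1}\varphi'(\tau_n)=(-1)^n\kappa$.
\item[(ii)] For $\lambda>0$ we have
\begin{equation}\label{gauss}
E\big(e^{-\lambda|x|^2}\big)=E_\lambda=\frac{\omega_d\,\kappa}{2\lambda^{\nu+1}}\int_0^\lambda u^\nu G(u)\dd u.
\end{equation}
\item[(iii)] For $\alpha>-2\nu-2$ with $\alpha\ne0,2,4,\dots$ we have
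\[
E\big(|x|^\alpha\big)=\frac{\omega_d\,\kappa\,M(-1-\frac\alpha2)}{(\alpha+2\nu+2)\,|\Gamma(-\frac\alpha2)|},\qquad
E\big(\log|x|\big)=\frac{\omega_d\,\kappa\,M(-1)}{4(\nu+1)}.
\]
\end{itemize}
\end{theorem}

As an illustration take Lebesgue measure on $\R^2$ and $\sigma=\pi$. If $F\in\B$, then $xF(x)$ is integrable and hence orthogonal to $\sgn(\sin\pi x)$. Therefore $\varphi(z)=\sin(\pi z)/(\pi z)$, and Theorems \ref{thm2} and \ref{thm4} give
\begin{gather*}
E\big(e^{-\lambda|x|}\big)=\frac{2\pi}{\lambda^2}\tanh\frac\lambda2-\frac\pi\lambda\sech^2\frac\lambda2,\qquad
E\big(\log|x|\big)=\frac{7\zeta(3)}{2\pi},\\
E\big(|x|^\alpha\big)=\frac{8\,|\sin\frac{\pi\alpha}2|\,\Gamma(\alpha+2)}{\pi^{\alpha+2}}\sum_{k=0}^\infty\frac1{(2k+1)^{\alpha+3}}\qquad(\alpha>-2).
\end{gather*}

For Lebesgue measure in dimension $d\ge3$ we have no closed formula for the nodes, but $\varphi$ is a known special function. If $\nu>0$, then $\varphi$ minimizes $\int_\R|\Phi(x)||x|^{2\nu-1}\dd x$ among even functions $\Phi$ of type at most $\sigma$ with $\Phi(0)=1$. To see this, apply Theorem \ref{thm1}(iii) to $(\Phi-\varphi)/z^2$. So in $\R^3$ the radii $\tau_n$ are the zeros of the H\"ormander--Bernhardsson function \cite{BORS}. In $\R^d$ they are the zeros of its analogue for dimension $d-2$, which was studied in \cite{DGT,G1,G2} and satisfies a third order differential equation \cite{GRR}. For $\nu>0$, Theorem \ref{thm4}(i) is thus a known identity \cite[Section 3]{GRR}; we need it for all $\nu>-1$.

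Our last result is an application. Let $W_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and take Fourier transforms with the kernel $e^{-ix\cdot\xi}$. If $v\in L^\infty(\R^d)$ and $\widehat v$ vanishes on $|\xi|<\sigma$, the negative powers of the Laplacian are given by
\[
(-\Delta)^{-\gamma/2}v=\frac1{\Gamma(\gamma/2)}\int_0^\infty t^{\gamma/2-1}\,W_t*v\dd t\qquad(\gamma>0).
\]

\begin{theorem}\label{thm5}
Let $\varphi$ and $M$ correspond to $\nu=\frac d2-1$ and exponential type $1$. For $v$ as above,
\begin{equation}\label{bohr}
\big\|(-\Delta)^{-\gamma/2}v\big\|_\infty\le\frac{C_{d,\gamma}}{\sigma^\gamma}\|v\|_\infty,\qquad
C_{d,\gamma}=\frac{M(\nu-\frac\gamma2)}{2^\gamma\,\Gamma(1+\frac\gamma2)\,M(\nu)},
\end{equation}
with equality for $v(x)=\sgn\varphi(\sigma|x|)$. For fixed $\gamma$ and $d\to\infty$,
\[
C_{d,\gamma}\sim\frac{(d/2)^{\gamma/2}}{\Gamma(1+\frac\gamma2)}.
\]
\end{theorem}

The value $C_{1,2}=\pi^2/8$ is Favard's. The value $C_{2,2}=7\zeta(3)/4$ appears in \cite{So} as a limit of sharp constants for the Laplacian on $S^2$. That paper also evaluates the corresponding limits on $S^3$, $S^4$ and $S^6$.

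Several of our tools are borrowed. Certifying a best approximation by an orthogonal sign function is Markov's method. The identity in Lemma \ref{cauchy} is a classical device in weighted approximation; see \cite[Chapter VI]{K}. Interpolation through the Laplace representation of $1/\varphi$ comes from \cite{HV,CL1}, and for the Gaussian from \cite{CL2,LS}. Integration in the parameter $\lambda$ is the method of \cite{CV,CLV}.

\section{Proof of Theorem \ref{thm1}}

In this section all functions are of one variable, and $y=\Im z$. Let $\HH\supseteq\B$ be the space of even entire functions $\Phi$ of type at most $\sigma$ with
\[
\|\Phi\|=\int_\R\frac{|\Phi(x)|}{1+x^2}\dd\mu_0(x)<\infty.
\]
If $\Phi\in\HH$ and $\Phi(a)=0$, then $\Phi(z)/(z^2-a^2)$ is in $\B$. We use this repeatedly. We write $w(z)=2(1+|z|^2)/|y|$.

\begin{lemma}\label{cauchy}
Let $s:\R\to[-1,1]$ be even and satisfy $\int Fs\dd\mu_0=0$ for all $F\in\B$. For $\Phi\in\HH$ and $y\neq0$ put
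\[
D_\Phi(z)=\int_\R\frac{z\,\Phi(x)s(x)}{x^2-z^2}\dd\mu_0(x)=\int_\R\frac{1+xz}{x-z}\cdot\frac{\Phi(x)s(x)}{1+x^2}\dd\mu_0(x).
\]
Then $|D_\Phi|\le\|\Phi\|\,w$, and $\Phi D_\Psi=\Psi D_\Phi$ for all $\Phi,\Psi\in\HH$.
\end{lemma}

\begin{proof}
The two integrals agree by evenness. The bound follows from $(1+xz)/(x-z)=z+(1+z^2)/(x-z)$. The identity holds because
\[
x\mapsto\frac{\Phi(x)\Psi(z)-\Psi(x)\Phi(z)}{x^2-z^2}
\]
belongs to $\B$.
\end{proof}

We recall three facts about a function $b\not\equiv0$ that is analytic and bounded by $1$ in the upper half plane. There is a number $a\ge0$ such that
\begin{equation}\label{AH}
|b(z)|\le e^{-ay},\qquad\lim_{r\to\infty}\frac{\log|b(re^{i\theta})|}r=-a\sin\theta\quad\text{for almost all }\theta\in(0,\pi),
\end{equation}
by the Nevanlinna representation and the Ahlfors--Heins theorem \cite[Chapters 6 and 7]{B}. Moreover,
\begin{equation}\label{area}
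\iint_{|z|<T,\ y>0}\log\frac1{|b(z)|}\dd x\dd y=O(T^3)\qquad(T\ge1).
\end{equation}
Indeed, $-\log|b|$ is the sum of $ay$, a Poisson integral, and a Blaschke sum. The integrals over this half disc of $y/|z-u|^2$ and of $\log|(z-\bar\zeta)/(z-\zeta)|$ are $O(T^3/(1+u^2))$ and $O(T^3\,\Im\zeta/(1+|\zeta|^2))$, respectively.

\begin{lemma}\label{compact}
Let $\mu$ be nondegenerate. Then $\|\cdot\|$ is a norm on $\HH$. Every bounded sequence of real functions $\Phi_k\in\HH$ has a subsequence that converges locally uniformly to some $\Phi\in\HH$, and $\|\Phi\|\le\liminf\|\Phi_k\|$ along that subsequence.
\end{lemma}

\begin{proof}
Since $\B$ is not dense and is closed under conjugation, there is a function $s$ as in Lemma \ref{cauchy} with $s\mu_0\ne0$. Take a real nonzero $\Psi\in\B$. We may assume that $\Psi s\mu_0\neq0$. For otherwise $s\mu_0$ has an atom at a zero of $\Psi$, and we divide that zero out. By Stieltjes inversion $D_\Psi\not\equiv0$ in the upper half plane, and
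\begin{equation}\label{ratio}
\Phi=\Psi D_\Phi/D_\Psi\qquad(\Phi\in\HH).
\end{equation}
In particular $\|\Phi\|=0$ only for $\Phi=0$.

Let $\Phi\in\HH$ be real and nonzero. Splitting $\Phi s$ into positive and negative parts gives $D_\Phi=N_+-N_-$, where $\Im N_\pm\ge0$ and $|N_\pm|\le\|\Phi\|w$ for $y>0$. Put $O_\Phi=2(N_++i)(N_-+i)$. As $|N_\pm+i|\ge1$, we have
\[
|D_\Phi|\le|O_\Phi|,\qquad 2\le|O_\Phi|\le2(1+\|\Phi\|w)^2.
\]
So $b_\Phi=D_\Phi/O_\Phi$ is bounded by $1$. Let $a_\Phi$ be its constant in \eqref{AH}. By \eqref{ratio}, the indicator $H_\Phi(\theta)=\limsup_{r\to\infty} r^{-1}\log|\Phi(re^{i\theta})|$ satisfies
\begin{equation}\label{indicator}
H_\Phi(\theta)=H_\Psi(\theta)+(a_\Psi-a_\Phi)\sin\theta\qquad\text{for almost all }\theta\in(0,\pi).
\end{equation}

We may assume that $0<\|\Phi_k\|\le1$. With $a=\inf_ka_{\Phi_k}$ we get
\begin{equation}\label{unif}
|\Phi_k(z)|\le(1+w(z))^2e^{-ay}\,\frac{|\Psi(z)|}{|b_\Psi(z)|}\qquad(y>0).
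\end{equation}
By \eqref{area} and evenness, the integral of $\log^+|\Phi_k|$ over $|z|<T$ is $O(T^3)$, uniformly in $k$. The mean value inequality on the disc with center $z$ and radius $1+|z|$ now gives $\log^+|\Phi_k(z)|\le C(1+|z|)$. Hence a subsequence converges locally uniformly to an even function $\Phi$ of finite exponential type.

The limit also obeys \eqref{unif}. So \eqref{AH} and \eqref{indicator} give, for almost all $\theta\in(0,\pi)$,
\[
H_\Phi(\theta)\le H_\Psi(\theta)+(a_\Psi-a)\sin\theta=\sup_kH_{\Phi_k}(\theta)\le\sigma.
\]
The indicator of a nonzero function of exponential type is continuous, and its maximum is the type. Thus $\Phi$ has type at most $\sigma$. Fatou's lemma completes the proof.
\end{proof}

We now construct $\varphi$ and $s$. Let
\[
\delta=\inf\{\|\Phi\|:\Phi\in\HH\text{ real},\ \Phi(i)=1\}.
\]
This set is not empty, because a zero at $i$ can be divided out. By Lemma \ref{compact} there is a minimizer $\Phi_0$, and $\delta>0$. We have $\delta|\Phi(i)|\le\|\Phi\|$ for all real $\Phi\in\HH$. The Hahn--Banach theorem therefore gives an even function $s:\R\to[-1,1]$ with
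\[
\delta\,\Phi(i)=\int_\R\frac{\Phi(x)s(x)}{1+x^2}\dd\mu_0(x)\qquad(\Phi\in\HH).
\]
The choice $\Phi=(1+z^2)F$ proves (iii). The choice $\Phi=\Phi_0$ shows that $s\Phi_0=|\Phi_0|$ almost everywhere. After changing $s$ on a null set, this holds everywhere.

Suppose that $\Phi_0(a)=0$ with $a^2\notin(0,\infty)$. Let $F=\Phi_0/(z^2-a^2)$ if $a^2\le0$, and $F=\Phi_0/\{(z^2-a^2)(z^2-\bar a^2)\}$ otherwise. Then $F\in\B$, and $Fs=|F|$ away from the origin. By (iii), $F=0$ almost everywhere, which contradicts $\delta>0$. So the zeros of $\Phi_0$ are real and nonzero, and $\Phi_0(0)$ has the sign of $\Phi_0(i)=1$.

If $\Phi_0$ had type less than $\sigma$, then for small $\epsilon$ the function $\Phi_0(z)\cos(\epsilon z)/\cosh\epsilon$ would be a competitor of smaller norm. Hence the type is $\sigma$. As a function of $z^2$, $\Phi_0$ is transcendental of order $\frac12$. By Hadamard's theorem $\varphi=\Phi_0/\Phi_0(0)$ is an infinite product of the stated form, and (i) and (ii) hold.

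From now on $(\varphi,s)$ is any pair with the properties (i)--(iii) of Theorem \ref{thm1}. The next lemma proves the assertion about simple zeros. Uniqueness of $\varphi$ is proved at the end of Section 4.

\begin{lemma}\label{zeros}
\begin{itemize}
\item[(i)] A multiple zero $\tau$ of $\varphi$ is double and is an atom of $\mu_0$. The number $s(\tau)$ is nonzero, with sign opposite to that of $\varphi$ near $\tau$.
\item[(ii)] If $F\in L^1(\mu_0)$ is entire of type at most $\sigma$ and $F/\varphi$ is entire, then $F=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $F=\varphi/(z^2-\tau^2)^2$ is in $\B$, and $Fs=|F|$ except at $\pm\tau$. Hence
\[
2\mu_0(\{\tau\})F(\tau)s(\tau)=-\int_{x\ne\pm\tau}|F|\dd\mu_0<0,
\]
which gives all the claims.

(ii) We treat separately the even part of $F$ and the odd part divided by $z$, and so may assume that $F\in\B$. By Lemma \ref{cauchy}, the even entire function $Q=F/\varphi$ equals $D_F/D_\varphi$. Since $\varphi s=|\varphi|$, the function $D_\varphi$ maps the upper half plane into itself, and so does $-1/D_\varphi$. The Herglotz representation gives $1/|D_\varphi|\le Cw$, and therefore $|Q|\le Cw^2$.

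On the circle $|z|=T\ge1$ we have $|z^2-T^2|=2T|y|$, so $|(z^2-T^2)^2Q(z)|\le CT^6$ there. By the maximum principle $|Q(z)|\le CT^2$ for $|z|\le T/2$. Thus $Q$ is a polynomial. If $Q\neq0$, then $\varphi\in\B$ and $\int|\varphi|\dd\mu_0=\int\varphi s\dd\mu_0=0$, which is false.
\end{proof}

\section{Estimates for the interpolating functions}

Write $\varphi(z)=p(z^2)$ and $c=\tau_1^2/2$. The density $G$ is the convolution of the densities $\tau_n^2e^{-\tau_n^2u}\mathbf 1_{u>0}$. Each of these is bounded, and its distributional derivative is a finite measure. Hence $G$ is smooth on $\R$, all its derivatives are bounded and integrable, and it vanishes for $u\le0$.

With $X=\sum_{n\ge2}\xi_n/\tau_n^2$ we have
\[
G(u)=\mathbb E\big[\tau_1^2e^{-\tau_1^2(u-X)}\mathbf 1_{X<u}\big].
\]
Here $\mathbb Ee^{cX}<\infty$, and $\mathbb P(X<u)>0$ for each $u>0$. Together with Taylor's formula at $0$, this shows that for every integer $m\ge0$
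\begin{equation}\label{Gbound}
0<G(u)\le C_m\min\{u^m,e^{-cu}\}\qquad(u>0).
\end{equation}
Since $h_\lambda(t)=\int_0^\infty e^{-vt}G(\lambda-v)\dd v$, it follows that for $t\ge 2c$
\begin{equation}\label{hbound}
h_\lambda(t)\le C_m\lambda^m/t\quad(\lambda\le1),\qquad h_\lambda(t)\le Ce^{-c\lambda}/t\quad(\lambda>1).
\end{equation}
Also $0<h_\lambda(t)\le1$ for $t\ge0$. So $E_\lambda$ is finite, and bounded as a function of $\lambda$.

\begin{lemma}\label{growth}
The entire function $k_\lambda(t)=e^{-\lambda t}-p(t)h_\lambda(t)$ satisfies, for all $t\in\C$, $\lambda>0$ and integers $m\ge0$,
\begin{gather}
|k_\lambda(t)|\le e^{-c\lambda}\big(1+|p(t)|/p(c)\big),\label{k1}\\
\Big|k_\lambda(t)-\sum_{j<m}\frac{(-\lambda t)^j}{j!}\Big|\le\frac{\lambda^m}{m!}\Big(|t|^m+\|G^{(m)}\|_1\,|p(t)|\Big).\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
We have the two representations
\begin{align}
k_\lambda(t)&=e^{-\lambda t}-p(t)\int_0^\infty e^{-vt}G(\lambda-v)\dd v&&(t\in\C),\label{rep1}\\
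k_\lambda(t)&=p(t)\int_0^\infty e^{vt}G(\lambda+v)\dd v&&(\Re t<2c),\label{rep2}
\end{align}
the second by \eqref{laplace}. Use \eqref{rep1} if $\Re t\ge c$ and \eqref{rep2} if $\Re t\le c$. In each case the integral has modulus at most $e^{-c\lambda}\int e^{cu}G(u)\dd u=e^{-c\lambda}/p(c)$. This proves \eqref{k1}.

Next use \eqref{rep1} if $\Re t\ge0$ and \eqref{rep2} if $\Re t\le0$. We obtain
\[
|\partial_\lambda^mk_\lambda(t)|\le|t|^m+\|G^{(m)}\|_1|p(t)|.
\]
By \eqref{rep1}, $\partial_\lambda^jk_\lambda(t)=(-t)^j$ at $\lambda=0$. Taylor's formula in $\lambda$ gives \eqref{k2}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{lemma}\label{dual}
Let $\rho$ be any Borel measure on $(0,\infty)$ with $\int E_\lambda\dd\rho<\infty$. For every $F\in\A$,
\[
\int_{\R^d}|R_\rho-F|\dd\mu\ge\int_{\R^d}|R_\rho|\dd\mu=\int_0^\infty E_\lambda\dd\rho(\lambda).
\]
If $\mu$ has support $\R^d$, equality forces $F=0$.
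\end{lemma}

\begin{proof}
The identity on the right is Tonelli's theorem. First let $d=1$. We may assume that $F\in L^1(\mu_0)$. The even part of $F$ lies in $\B$, and its odd part is orthogonal to $s$ by symmetry. Therefore
\[
\int|R_\rho-F|\dd\mu_0\ge\Re\int(R_\rho-F)s\dd\mu_0=\int|R_\rho|\dd\mu_0.
\]

Suppose that equality holds and that $\mu_0$ has full support. The function $h(t)=\int h_\lambda(t)\dd\rho(\lambda)$ is then finite at arbitrarily small $t>0$. Since $|h_\lambda(t)|\le h_\lambda(\Re t)$ and $h_\lambda$ decreases on $\R$, $h$ is analytic for $\Re t>0$. Thus $S=R_\rho-F$ is real analytic on $\R\setminus\{0\}$, and $Ss=|S|$ almost everywhere. By continuity $S$ is real and $S\varphi\ge0$.

It follows that $S$ vanishes at each simple zero of $\varphi$. A double zero $\tau$ is an atom, so $S(\tau)s(\tau)\ge0$. Lemma \ref{zeros}(i) and continuity give the opposite inequality. Hence $S(\tau)=0$, and $S'(\tau)=0$ because $S$ does not change sign at $\tau$. As $R_\rho(x)=\varphi(x)h(x^2)$, the quotient $F/\varphi$ is entire. By Lemma \ref{zeros}(ii), $F=0$.

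For general $d$, apply this to each inner integral in \eqref{polar}. In the case of equality, $F$ vanishes on almost every line through the origin, and so identically.
\end{proof}

Now let $f\in\G$. By \eqref{rho}, the integrals $\int_{(0,1]}\lambda^m\dd\rho$ and $\int_{(1,\infty)}e^{-\lambda t}\dd\rho$, $t>0$, are finite. Put $P_\lambda(t)=\sum_{j<m}(-\lambda t)^j/j!$ for $\lambda\le1$, and $P_\lambda=0$ for $\lambda>1$. Comparing derivatives of order $m$, we find a polynomial $Q$ of degree at most $m$ such that
\[
g(t)=Q(t)+\int_0^\infty\{e^{-\lambda t}-P_\lambda(t)\}\dd\rho(\lambda)\qquad(t>0).
\]
By Lemma \ref{growth}, the formula
\[
k(t)=Q(t)+\int_0^\infty\{k_\lambda(t)-P_\lambda(t)\}\dd\rho(\lambda)
\]
defines an entire function with $|k(t)|\le C(1+|t|^m+|p(t)|)$. Subtracting, we get $f(x)-k(|x|^2)=R_\rho(x)$ for $x\ne0$. Thus $K_f(z)=k(z\cdot z)$, where $z\cdot z=\sum z_j^2$.

We have $|z\cdot z|\le\|z\|^2$. Indeed, after multiplying $z=x+iy$ by a unimodular scalar we may assume that $z\cdot z\ge0$, and then $z\cdot z=|x|^2-|y|^2\le|x|^2\le\|z\|^2$. Since $\varphi$ has type $\sigma$, part (i) follows. Part (ii) holds because $h_\lambda>0$, and because $\rho=0$ only when $g$ is a polynomial.

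If $E(f)<\infty$, then $f$ is clearly integrable near the origin. Conversely, suppose that it is. Then $R_\rho=f-K_f$ is integrable on $|x|\le\tau_1$. For $|x|\ge\tau_1$, \eqref{hbound} gives $|R_\rho(x)|\le C|\varphi(|x|)|/|x|^2$, which is integrable there by Theorem \ref{thm1}(i). So $\int E_\lambda\dd\rho<\infty$, and Lemma \ref{dual} applied to $F-K_f$ proves (iii) and (v). If $f\in L^1(\mu)$, then $k(z^2)\in\B$, and (iv) follows from $|R_\rho(x)|=\{f(x)-K_f(x)\}s(|x|)$. This proves Theorem \ref{thm2}.

Finally, let $\mu$ have full support. The best approximation to $e^{-|x|^2}$ is unique, so the function $\varphi(x)h_1(x^2)$ does not depend on the pair $(\varphi,s)$. Its real zeros, with multiplicities, are those of $\varphi$. This proves the last assertion of Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm3}}

\begin{lemma}\label{PP}
Let $N\ge0$ be an integer. If $F:\C\to\C$ is entire of type at most $\sigma\le\sigma_0$, then
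\begin{equation}\label{pp}
|F(z)|\le C(N,\sigma_0)\,(1+|z|)^{2N}e^{\sigma|\Im z|}\int_{|x|\ge1}\frac{|F(x)|}{(1+x^2)^N}\dd x.
\end{equation}
Consequently $\mu$ is nondegenerate if $\mu_0([-r,r])$ has polynomial growth and $\mu_0$ dominates a positive multiple of $(1+x^2)^{-N}\dd x$ on $|x|\ge1$.
\end{lemma}

\begin{proof}
If $\Phi$ is analytic and of type at most $\sigma$ in the closed upper or lower half plane, then $\int|\Phi(x+iy)|\dd x\le e^{\sigma|y|}\int|\Phi(x)|\dd x$ there, by the theorem of Plancherel and P\'olya \cite[Section 6.7]{B}. Apply this to $F(z)(z\pm i)^{-2N}$, and average $|F|$ over the unit disc centered at $z$. This gives \eqref{pp} with the integral taken over $\R$.

If the interval $(-1,1)$ could not be omitted, there would be functions $F_k$ of type at most $\sigma_0$ whose integrals over $\R$ equal $1$, while those over $|x|\ge1$ tend to $0$. A subsequence would converge locally uniformly to an entire function vanishing on $[1,\infty)$, that is, to $0$. The integrals over $\R$ would then tend to $0$, a contradiction.

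For the last claim, $\B$ contains $(\sin(\sigma z/k)/z)^k$ for large $k$. By \eqref{pp}, each function in the closure of $\B$ agrees almost everywhere on $|x|\ge1$ with an entire function. So this closure does not contain $\mathbf 1_{[-2,2]}$.
\end{proof}

If $f\in\G$, then \eqref{add} follows from \eqref{main}. For the converse we may take $d=1$, since by \eqref{polar} the error of a radial function equals that of its profile with respect to $\mu_0$.

Let $n\ge1$ be any integer with $g(t)=O(t^{n-1})$ at infinity. Choose distinct positive numbers $t_0,\dots,t_n$, and let
\[
\Lambda(u)=\sum_{j=0}^nc_ju(t_j),\qquad c_j=\prod_{k\ne j}(t_j-t_k)^{-1},
\]
be the divided difference of order $n$. For $\epsilon>0$ consider the measure
\[
\mu_0=\frac12\sum_{j=0}^n|c_j|\big(\delta_{\sqrt{t_j}}+\delta_{-\sqrt{t_j}}\big)+\epsilon\,\mathbf 1_{|x|\ge1}\frac{\dd x}{(1+x^2)^n}.
\]
It is nondegenerate for every $\sigma$, by Lemma \ref{PP}. Let $u$ be continuous on $(0,\infty)$ and $O(t^{n-1})$ at infinity. We claim that
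\begin{equation}\label{limit}
\lim_{\epsilon\to0}\lim_{\sigma\to0}E\big(u(x^2)\big)=|\Lambda(u)|.
\end{equation}
The inner limit exists by monotonicity. Every polynomial $P$ of degree less than $n$ satisfies
\[
\sum_{j=0}^n|c_j|\,|u(t_j)-P(t_j)|\ge|\Lambda(u)|,
\]
with equality when $P$ interpolates $u$ at $t_1,\dots,t_n$. That choice of $P$ gives $E(u(x^2))\le|\Lambda(u)|+O(\epsilon)$ for all $\sigma$.

Now fix $\epsilon$ and choose even functions $F_\sigma\in\A$ whose errors exceed the infimum by at most $\sigma$. They are bounded in $L^1(\mu_0)$. By \eqref{pp}, along some sequence $\sigma\to0$ they converge locally uniformly to an even entire function of polynomial growth. The limit is $\mu_0$-integrable by Fatou's lemma, so it is $P(x^2)$ with $\deg P<n$. The atoms alone then give $\lim_{\sigma\to0}E(u(x^2))\ge|\Lambda(u)|$. This proves \eqref{limit}.

From \eqref{add} and \eqref{limit} we get $|\Lambda(g)+\Lambda(e^{-t})|=|\Lambda(g)|+|\Lambda(e^{-t})|$. Since $(-1)^n\Lambda(e^{-t})>0$, it follows that $(-1)^n\Lambda(g)\ge0$. This holds for all nodes and all large $n$. A continuous function whose differences of order $n\geq2$ have constant sign has $n-2$ continuous derivatives \cite{BW}. So $g$ is smooth, and letting the nodes coalesce gives $(-1)^ng^{(n)}\ge0$ for all large $n$. Thus $f\in\G$.

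\section{Power weights}

We prove Theorem \ref{thm4}. Put $\beta=2\nu+1$, so that $\dd\mu_0=\frac12\omega_d|x|^\beta\dd x$. The zeros of $\varphi$ are simple, and $s=\sgn\varphi$ almost everywhere.

For $j\ne k$ let $F=\varphi/\{(z^2-\tau_j^2)(z^2-\tau_k^2)\}$. Then $\int|F(x)|(1+|x|)^{\beta+2}\dd x<\infty$. The same is true of $F'$, because by the Paley--Wiener theorem $F'$ is the convolution of $F$ with a Schwartz function. Thus $(\beta+1)F+zF'\in\B$, and
\[
0=\int_0^\infty\big(x^{\beta+1}F(x)\big)'s(x)\dd x=2\sum_{n\in\{j,k\}}(-1)^{n-1}\tau_n^{\beta+1}F(\tau_n).
\]
Since $F(\tau_j)=\varphi'(\tau_j)/\{2\tau_j(\tau_j^2-\tau_k^2)\}$, the positive number $\kappa_0=(-1)^n\tau_n^\beta\varphi'(\tau_n)$ does not depend on $n$.

Let $p_N(t)=\prod_{n\le N}(1-t/\tau_n^2)$. By partial fractions, the density of $\sum_{n\le N}\xi_n/\tau_n^2$ on $(0,\infty)$ is $-\sum_{n\le N}e^{-\tau_n^2u}/p_N'(\tau_n^2)$. The omitted factors of $p$ lie in $(0,1)$ at $t=\tau_n^2$, so $|p_N'(\tau_n^2)|\ge|p'(\tau_n^2)|=\frac12\kappa_0\tau_n^{-\beta-1}$. We may therefore let $N\to\infty$, locally uniformly in $u>0$, and obtain
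\begin{equation}\label{series}
G(u)=\frac2{\kappa_0}\sum_{n=1}^\infty(-1)^{n-1}\tau_n^{\beta+1}e^{-\tau_n^2u}.
\end{equation}

By Theorem \ref{thm2}(iv), the function $J(\lambda)=\lambda^{\nu+1}E_\lambda/\omega_d$ satisfies
\[
J(\lambda)=\frac{\Gamma(\nu+1)}2+2\sum_{n=1}^\infty(-1)^n\int_{\tau_n\sqrt\lambda}^\infty e^{-r^2}r^\beta\dd r.
\]
Differentiating termwise and using \eqref{series}, we find that $J'(\lambda)=\frac12\kappa_0\lambda^\nu G(\lambda)$. We have $J(0+)=0$ because $E_\lambda$ is bounded, and $J(\infty)=\frac12\Gamma(\nu+1)$. Hence $\kappa_0M(\nu)=\Gamma(\nu+1)$, that is, $\kappa_0=\kappa$. This proves (i) and (ii).

For $\alpha>-2\nu-2$, formula \eqref{gauss} and Tonelli's theorem give
\[
\int_0^\infty E_\lambda\,\lambda^{-1-\alpha/2}\dd\lambda=\frac{\omega_d\,\kappa\,M(-1-\frac\alpha2)}{\alpha+2\nu+2}.
\]
Part (iii) follows from \eqref{main} and the measures $\rho$ listed after \eqref{rho}.

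\section{Bohr--Favard inequalities}

We prove Theorem \ref{thm5}. By dilation we may take $\sigma=1$. Let $\mu$ be Lebesgue measure on $\R^d$. By \eqref{gauss} and Theorem \ref{thm2}(iv),
\begin{equation}\label{heat}
E(W_t)=\frac1{M(\nu)}\int_0^{1/(4t)}u^\nu G(u)\dd u=\int_{\R^d}W_t(x)s(|x|)\dd x.
\end{equation}

The best approximation $K$ to $W_t$ is integrable and of spherical type at most $1$. It is bounded, by \eqref{pp} applied to its profile. So $\widehat K$ is supported in the closed unit ball \cite[Chapter III, Theorem 4.9]{SW}. For $r<1$ the spectrum of $K(r\,\cdot)$ is a compact subset of the open unit ball, and hence $K(r\,\cdot)*v=0$. Letting $r\to1$ we get $K*v=0$. Therefore $\|W_t*v\|_\infty\le E(W_t)\|v\|_\infty$. By \eqref{heat} and Tonelli's theorem,
\begin{equation}\label{Cint}
\frac1{\Gamma(\gamma/2)}\int_0^\infty t^{\gamma/2-1}E(W_t)\dd t=C_{d,\gamma}.
\end{equation}
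This proves \eqref{bohr}.

By \eqref{polar} and Theorem \ref{thm1}(iii), the function $v(x)=s(|x|)$ annihilates every Schwartz function with spectrum in the unit ball. So it is admissible, and by \eqref{heat} the continuous function $(-\Delta)^{-\gamma/2}v$ takes the value $C_{d,\gamma}$ at the origin.

For the asymptotic formula we need a lower bound for the first node. (The limiting distribution of the nodes as $d\to\infty$ is determined in \cite{G2}; we do not use it.)

\begin{lemma}\label{first}
If $\beta=d-1\ge4$, then $\tau_1>\beta-(9\beta)^{1/3}$.
\end{lemma}

\begin{proof}
Let $F=\varphi/(\tau_1^2-z^2)\in\B$ and $A=\int_\R|F(x)||x|^\beta\dd x$. We have $Fs=|F|$ for $|x|<\tau_1$ and $Fs=-|F|$ for $|x|>\tau_1$. Hence
\begin{equation}\label{half}
\int_{|x|<\tau_1}|F(x)||x|^\beta\dd x=\frac A2.
\end{equation}
The function $z^\beta F(z)$ is the Fourier integral of a continuous function on $[-1,1]$, so it is $o(e^{|\Im z|})$ uniformly as $|z|\to\infty$.

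On the plane slit along $\{x\in\R:|x|\ge\beta\}$, let $r(z)=\sqrt{\beta^2-z^2}$ be the principal root, and put
\[
H(z)=F(z)e^{-r(z)}(\beta+r(z))^\beta.
\]
Since $\Re r(z)\ge|\Im z|$, the function $H$ tends to $0$ at infinity. On both sides of the slits $|H(x)|=|F(x)||x|^\beta$. Cauchy's formula therefore gives $|H(x)|\le A/\{\pi(\beta-|x|)\}$ for $-\beta<x<\beta$.

Write $|x|=\beta(1-\eta)$ with $0<\eta<1$, and $q=r(x)/\beta\ge\sqrt\eta$. Then
\[
|F(x)||x|^\beta=|H(x)|\,e^{\beta q}\Big(\frac{1-q}{1+q}\Big)^{\beta/2}\le|H(x)|\,e^{-\beta q^3/3}\le\frac A{\pi\beta\eta}\,e^{-\beta\eta^{3/2}/3}.
\]
With $\eta_0=(3/\beta)^{2/3}$ we obtain
\[
\int_{|x|\le\beta(1-\eta_0)}|F(x)||x|^\beta\dd x\le\frac{4A}{3\pi}\int_1^\infty\frac{e^{-u}}u\dd u<\frac A2.
\]
Comparison with \eqref{half} proves the lemma.
\end{proof}

Put $t=ad/2$, and let $\chi^2_d$ be a chi-square variable with $d$ degrees of freedom. If $0<a<1$, then \eqref{heat}, Lemma \ref{first} and the law of large numbers give
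\[
1\ge E(W_t)\ge1-2\,\mathbb P\big(ad\,\chi_d^2>\tau_1^2\big)\longrightarrow1\qquad(d\to\infty).
\]

If $a>1$, let $\psi=\sqrt{W_t}$, and let $\psi_0$ be its orthogonal projection onto the frequencies $|\xi|\le\frac12$. We have $\|\psi\|_2=1$, and $|\widehat\psi(\xi)|^2$ is proportional to $e^{-4t|\xi|^2}$. By Chernoff's bound,
\[
\|\psi-\psi_0\|_2^2=\mathbb P(\chi_d^2>ad)\le(ae^{1-a})^{d/2}.
\]
Since $\psi_0^2\in\A$, the Cauchy--Schwarz inequality gives
\[
E(W_t)\le\|\psi^2-\psi_0^2\|_1\le2(ae^{1-a})^{d/4}.
\]
We may now apply dominated convergence in \eqref{Cint}:
\[
\Big(\frac2d\Big)^{\gamma/2}C_{d,\gamma}=\frac1{\Gamma(\gamma/2)}\int_0^\infty a^{\gamma/2-1}E(W_{ad/2})\dd a\longrightarrow\frac1{\Gamma(1+\frac\gamma2)}.
\]
This completes the proof of Theorem \ref{thm5}.

\end{document}
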